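\documentclass[12pt]{amsart}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{On partridge tilings and perfect packings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A {\it partridge tiling} of order $n$ is a dissection of a square into one
square of side $1$, two squares of side $2$, and so on, up to $n$ squares of
side $n$. We show that such a tiling exists for every large $n$, which settles
Wainwright's partridge problem apart from finitely many cases. The same is
true for triangles. More generally, we show that $m$ copies of each of the
$d$-dimensional cubes of side $1,2,\dots,n$ tile any collection of integer
boxes of the right total volume, provided that $m\ge(\log n)^C$ and the boxes
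have sides at least $n(\log n)^C$. In the plane, the condition on the sides
is best possible apart from the value of $C$.
\end{abstract}
\maketitle

\section{Introduction}

The identity of Nicomachus,
$$
\sum_{k\le n}k\cdot k^2=\Big(\frac{n(n+1)}2\Big)^2,
$$
says that $k$ squares of side $k$, for $k=1,\dots,n$, have the same total area
as one square of side $n(n+1)/2$. In the 1990s Wainwright asked when the small
squares can be fitted together to form the large one. Such an arrangement is
called a {\it partridge tiling} of order $n$. Wainwright found one of order
$12$. Computer searches have shown that there is none with $2\le n\le7$, and
have produced tilings for $n=8$ and for a number of larger values; see
\cite{F} for an account of the problem and of its analogues for other shapes.
One expects a tiling to exist for every $n\ge8$.

When $n$ is odd, the $n$ squares of side $n$ form an L-shaped border which
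extends a tiling of order $n-1$ to one of order $n$. When $n$ is even, this
would require cutting one of the squares in half. We know of no earlier proof
that partridge tilings exist even for infinitely many $n$. We shall prove that
they exist for all but finitely many.

Much more is known when each tile may be used any number of times. Katona and
Sz\'asz \cite{KS} and Barnes \cite{B} determined which large boxes can be tiled
by a given set of bricks, and Ram\'\i rez Alfons\'\i n \cite{RA} gave explicit
conditions in terms of Frobenius numbers. For prescribed multiplicities there
is a complete result in one dimension. The perfect packing theorem of Coffman,
Courcoubetis, Garey, Johnson, Shor, Weber and Yannakakis \cite{C} states that
$m$ copies of each of the lengths $1,\dots,n$ exactly fill a number of bins of
integer length $X\ge n$ whenever $X$ divides $mn(n+1)/2$. In higher dimensions
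one cannot count on the small tiles to close the gaps, since there are far too
few of them. In the partridge problem there is a single unit square, while the
region to be covered has area about $n^4/4$.

Our method applies to a wide class of multiplicities, and in every dimension
$d\ge2$. By a {\it box} we mean a product of $d$ intervals of positive length
with integer endpoints. A collection of cubes {\it tiles} a collection of boxes
if the cubes can be placed so as to fill all of the boxes without overlap, each
cube being used exactly once. Implied constants, and the meaning of ``large,''
may depend on $d$ but on nothing else. The letter $p$ denotes a prime.

\begin{theorem}\label{thm1}
For each $d\ge2$ there is a constant $C=C(d)$ such that the following holds for
all large $n$. Let $M\ge(\log n)^C$, and let $m_1,\dots,m_n$ be integers with
\begin{equation}\label{mcond}
0\le m_k\le M\quad(1\le k\le n),\qquad
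m_k\ge\frac M{\log n}\quad\Big(\frac n4<k\le\frac n2\Big).
\end{equation}
Then $m_k$ cubes of side $k$, for $k=1,\dots,n$, tile every finite collection
of boxes which has total volume $\sum_{k\le n}m_kk^d$ and in which every side
is at least $n(\log n)^C$.
\end{theorem}

The partridge problem is the case of a single box, with $d=2$, $m_k=k$ and
$M=n$.

\begin{corollary}\label{cor1}
There is a partridge tiling of every sufficiently large order.
\end{corollary}

The proof is effective, but the bound that it would give is far beyond the
reach of a computer search. So we do not obtain the result for every $n\ge8$.

One may also reverse the multiplicities, taking $m_k=n+1-k$. The total area is
then $n(n+1)^2(n+2)/12$. This is a perfect square precisely when
$(n+1)^2-3y^2=1$ for some integer $y$, that is, for the infinite sequence
$n=1,6,25,96,361,\dots$ .

\begin{corollary}\label{cor2}
For all but finitely many $n$ in this sequence, there is a square which is
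tiled by $n+1-k$ squares of side $k$, for $k=1,\dots,n$.
\end{corollary}

With equal multiplicities we get an analogue of the perfect packing theorem.

\begin{corollary}\label{cor3}
Let $n$ be large, let $m\ge(\log n)^C$, and let $B$ be a box whose sides are at
least $n(\log n)^C$. Then $m$ copies of each of the cubes of side $1,\dots,n$
tile a number of copies of $B$ if and only if the volume of $B$ divides
$m\sum_{k\le n}k^d$.
\end{corollary}

When $d=2$, the bound on the sides cannot be lowered to
$\frac12n\sqrt{\log n}$; see Remark \ref{rem:sharp}. We do not know how far the
bound on $m$ can be lowered. When $d=3$ the value $m=1$ is impossible, since a
box cannot be cut into two or more cubes of different sizes \cite{BSST}. When
$d=2$, it is known that the squares of side $1,\dots,24$ do not tile the square
of side $70$, although the areas agree \cite{Sg}. Our method gives no
information on whether the squares of side $1,\dots,n$ can tile a rectangle for
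some $n>1$.

The partridge problem makes sense for any plane figure, and tilings of small
order are known for the equilateral triangle \cite{F}. An affine map carries
Corollary \ref{cor1} over to parallelograms. Triangles need a further argument,
since for odd $k$ the tiles of size $k$ cannot all be paired off into
parallelograms.

\begin{theorem}\label{thm2}
For all large $n$ and every triangle $T$, the triangle $\frac12n(n+1)T$ can be
tiled by $k$ congruent copies of $kT$, for $k=1,\dots,n$.
\end{theorem}

To prove Theorem \ref{thm1}, we stack equal cubes into blocks and fill the
space around the blocks with other cubes, whose sides are comparable to $n$.
For this purpose we use sides in which each prime factor is bounded in terms of
the product of the smaller ones. Conditions of this kind characterize the
practical numbers \cite{Sier,Stew} and the integers with dense divisors
\cite{Ten}. A few such sides are enough to tile every box that is somewhat
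larger than $n$, and the proportion of integers that can be used is at least a
negative power of $\log n$. One special set of cubes is held back to make the
count come out exactly at the end, in the spirit of the absorbing method of
R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.

Besides the prime number theorem, we use Ingham's theorem \cite{I} on primes in
short intervals, in the form
\begin{equation}\label{ingham}
\pi(x+x^{2/3})-\pi(x)\sim\frac{x^{2/3}}{\log x}\qquad(x\to\infty).
\end{equation}

\section{Some lemmas}

Say that a set $\mathcal K$ of positive integers is {\it $W$-complete} if every
box with all sides at least $W$ can be cut into cubes whose sides belong to
$\mathcal K$. In this definition there is no restriction on the number of cubes
of each size. For a squarefree number $Q$ with at least $d$ prime factors, let
$$
\mathcal D(Q)=\{Q/e:\ e\mid Q,\ e\hbox{ has exactly $d$ prime factors}\}.
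$$

The first two lemmas are a version of the familiar Frobenius argument for
tiling large boxes, cf.\ \cite{KS,RA}.

\begin{lemma}\label{lem:split}
Let $a_1,\dots,a_r$ be pairwise coprime positive integers with product $a$, and
let $z\ge0$. Every integer $X\ge r(a+z)$ can be written as $X_1+\dots+X_r$,
where $X_i\ge z$ and $X_i$ is a multiple of $a/a_i$.
\end{lemma}

\begin{proof}
For $i<r$, the Chinese remainder theorem gives an integer $X_i\in[z,z+a)$ with
$X_i\equiv X\pmod{a_i}$ and $X_i\equiv0\pmod{a/a_i}$. Then
$X_r=X-X_1-\dots-X_{r-1}$ is at least $z$, and it is divisible by $a_i$ for
each $i<r$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $Q$ be squarefree with $r\ge d$ prime factors, and let $z\ge1$. A box with
sides at least $r(Q+z)$ can be cut into boxes with sides at least $z$, in each
of which all of the sides are multiples of a single member of $\mathcal D(Q)$.
In particular, $\mathcal D(Q)$ is $r(Q+1)$-complete.
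\end{lemma}

\begin{proof}
By Lemma \ref{lem:split}, each side can be divided into $r$ intervals of length
at least $z$, each length being a multiple of $Q/p$ for some $p\mid Q$. This
divides the box into $r^d$ smaller ones. The sides of one of these involve at
most $d$ different primes $p$. If $e$ is a product of $d$ prime factors of $Q$
which include these primes, then $Q/e$ divides all of its sides. For the last
assertion take $z=1$.
\end{proof}

The next lemma lets us multiply a complete set by primes as large as a power of
$W$, at the cost of only a constant factor.

\begin{lemma}\label{lem:extend}
Suppose that $\mathcal K$ is $W$-complete, and that $\mathcal P$ is a set of
$d+1$ primes not exceeding $y$, where $y^d\le W$. Then the set
$\mathcal P\mathcal K=\{pk:p\in\mathcal P,\ k\in\mathcal K\}$ is
$2(d+1)yW$-complete.
\end{lemma}

\begin{proof}
Let $Q$ be the product of the primes in $\mathcal P$, so that
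$\mathcal D(Q)=\mathcal P$ and $Q\le y^{d+1}\le yW$. We apply Lemma
\ref{lem:cut} with $z=yW$. Each of the resulting boxes is the dilation, by some
$p\in\mathcal P$, of a box with sides at least $W$. It can therefore be cut
into cubes with sides in $p\mathcal K$.
\end{proof}

For the sets $\mathcal D(Q)$ we can also prescribe the number of cubes of each
size.

\begin{lemma}\label{lem:absorb}
Let $Q$ be squarefree with at least $d$ prime factors. Consider a collection of
cubes with sides in $\mathcal D(Q)$ in which each side $Q/e\in\mathcal D(Q)$
occurs at least $de^d$ times. If the total volume is $gQ^d$ for an integer $g$,
then the collection tiles $g$ cubes of side $Q$.
\end{lemma}

\begin{proof}
Fix $e$. By Lemma \ref{lem:split}, applied with $z=0$ to the $d$ numbers $p^d$
with $p\mid e$, the cubes of side $Q/e$ can be divided into groups, each of
which consists of $(e/p)^d$ cubes for some $p\mid e$. Such a group forms a cube
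of side $Q/p$. After doing this for every $e$, we have, say, $c_p$ cubes of
side $Q/p$ for each $p\mid Q$, and
$$
\sum_{p\mid Q}c_p(Q/p)^d=gQ^d.
$$
Reducing modulo $p^d$ shows that $p^d\mid c_p$. Since $p^d$ cubes of side $Q/p$
form a cube of side $Q$, the lemma follows.
\end{proof}

Finally, we need to surround a box, which may be very thin, by boxes that are
large in every direction. In the plane this is done by the usual pinwheel of
four rectangles. A related arrangement in higher dimensions appears in the
tilings of space by cubes of two sizes, see \cite{Bo}.

\begin{lemma}\label{lem:pinwheel}
Let $B'\subset B$ be boxes such that $B'$ is at distance at least $W>0$ from
the boundary of $B$. Then the region between $B'$ and the boundary of $B$ can
be cut into $2^d$ boxes with sides at least $W$.
\end{lemma}

\begin{proof}
In each coordinate, the side of $B'$ divides the side of $B$ into three
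intervals, which we label $-1,0,1$ in order. The intervals labeled $\pm1$ have
length at least $W$. Thus $B$ is divided into cells labeled by vectors
$\sigma\in\{-1,0,1\}^d$, with $B'$ corresponding to $\sigma=0$.

For $\tau\in\{-1,1\}^d$, put $\tau_0=-\tau_d$, and let $B_\tau$ be the union of
the cells $\sigma$ such that, for each $i=1,\dots,d$,
$$
\sigma_i=\tau_i,\qquad\hbox{or}\qquad\sigma_i=0\ \hbox{ and }\ \tau_i=\tau_{i-1}.
$$
Then $B_\tau$ is a box with sides at least $W$. It does not contain the cell
$\sigma=0$, since that would force $\tau_d=\tau_0$. If $\sigma\ne0$, then the
condition prescribes $\tau_i$ wherever $\sigma_i\ne0$, and it prescribes each
of the other $\tau_i$ in terms of its predecessor in cyclic order. So the cell
$\sigma$ lies in exactly one $B_\tau$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

The arithmetic in the proof is contained in the following result.

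\begin{proposition}\label{prop1}
There is a constant $A=A(d)\ge1$ such that the following holds for large $n$,
with $H=\lceil(\log n)^A\rceil$. There are pairwise disjoint sets
$\mathcal K_1,\dots,\mathcal K_J$ of integers in $(n/4,n/2]$, where $J\ge n/H$,
each of which is $Hn$-complete and has at most $H$ members. Moreover,
$\mathcal K_J=\mathcal D(Q)$ for a squarefree number $Q\le Hn$ such that
$de^d\le H$ whenever $Q/e\in\mathcal D(Q)$.
\end{proposition}

We first show how the theorem follows from this.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $C=(4d+4)A$, and put $W=Hn$ and $\lambda=H^3$. For large $n$ we then have
\begin{equation}\label{Mbig}
M\ge H^{4d+3},
\end{equation}
and each side of each of the given boxes is at least $H^7n=\lambda^2W$. By
\eqref{mcond}, we start with at least $M/H$ cubes of each side that belongs to
one of the sets $\mathcal K_j$.

By a {\it crate} we mean a box with all sides in $[\lambda W,(\lambda+1)W]$.
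If $X\ge\lambda^2W$ is an integer and $b=\lfloor X/(\lambda W)\rfloor$, then
$b\ge\lambda$, and so
$$
b\lambda W\le X<(b+1)\lambda W\le b(\lambda+1)W.
$$
Hence $X$ is a sum of $b$ integers in $[\lambda W,(\lambda+1)W]$. We may
therefore cut the given boxes into crates.

Let a {\it block} be a box with sides at most $(\lambda-2)W$. Any block can be
placed in any crate at distance at least $W$ from the boundary. We call the
rest of the crate the {\it margin}. By Lemma \ref{lem:pinwheel}, the margin can
be filled with cubes whose sides lie in $\mathcal K_j$, for whichever $j$ we
choose. These sides exceed $n/4$, so that a margin of volume $V$ takes
$O(V/n^d)$ cubes.

For an integer $1\le k\le W$, let $c_k=\lfloor(\lambda-2)W/k\rfloor$. The cube
formed from $c_k^d$ cubes of side $k$ will be called a {\it full block}. Its
side exceeds $(\lambda-3)W$, so that for a full block in any crate,
\begin{equation}\label{margin}
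\frac{\hbox{volume of the margin}}{\hbox{volume of the block}}
\le\Big(\frac{\lambda+1}{\lambda-3}\Big)^d-1\ll\frac1{H^3}.
\end{equation}

Suppose that we have $m\le M$ cubes of side $k\le n$. Write
$$
m=a_dc_k^d+a_{d-1}c_k^{d-1}+\dots+a_0,\qquad 0\le a_i<c_k\quad(0\le i<d).
$$
The first term gives $a_d$ full blocks. Each other nonzero term $a_ic_k^i$
gives one block, which is $c_k$ cubes long in $i$ directions, $a_i$ cubes long
in one direction, and one cube long in the rest. We put these blocks in
separate crates. Whichever crates are used, it follows from \eqref{margin} that
the margins have total volume $\ll Mn^d/H^3+(\lambda W)^d$. By \eqref{Mbig},
the number of cubes needed to fill them is
\begin{equation}\label{cost}
\ll\frac M{H^3}+H^{4d}\ll\frac M{H^3}.
\end{equation}

Since $JH\ge n$, the integers in $[1,n]$ that lie in none of the $\mathcal K_j$
can be divided into sets $\mathcal S_1,\dots,\mathcal S_J$, possibly empty,
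with at most $H$ members each. Let $\mathcal K_0=\emptyset$. We now fill crates
in $J$ stages. At stage $j$ we take all of the unused cubes with sides in
$\mathcal S_j\cup\mathcal K_{j-1}$ and form them into blocks as above. We put
these blocks, one at a time, into empty crates, each time filling the margin
with cubes whose sides lie in $\mathcal K_j$.

We must check that neither the cubes nor the crates run out. No cube with side
in $\mathcal K_j$ has been used before stage $j$. As
$|\mathcal S_j\cup\mathcal K_{j-1}|\le2H$, the estimate \eqref{cost} shows that
stage $j$ calls for $O(M/H^2)$ such cubes in all. For large $n$ this is less
than $M/(3H)$, so there are enough. Also, each crate is filled completely
before the next one is begun, so that the volume of the empty crates is equal
to the volume of the unused cubes. Thus there is an empty crate whenever a
block remains to be placed.

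After stage $J$, all of the unused cubes have sides in
$\mathcal K_J=\mathcal D(Q)$, and there are at least $2M/(3H)$ of each such
side. The empty crates have total volume at most $HMn^d$. Since $Q\le W$, we
can mark out in each empty crate a full block of cubical cells of side $Q$. We
leave these cells vacant and fill the margins with cubes whose sides lie in
$\mathcal K_J$. By \eqref{margin} this takes $O(M/H^2)$ cubes, which is again
less than $M/(3H)$.

There now remain at least $M/(3H)\ge H\ge de^d$ cubes of each side
$Q/e\in\mathcal D(Q)$, and their total volume is that of the vacant cells. By
Lemma \ref{lem:absorb}, they tile these cells.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
We begin with the last set. Let
$$
u=\Big\lceil\frac{\log n}{3\log\log n}\Big\rceil,\qquad x=(n/4)^{1/u},
$$
so that $x\sim(\log n)^3$. By \eqref{ingham}, there are at least $u+d$ primes
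in $(x,x+x^{2/3}]$. Let $Q$ be the product of $u+d$ of them. Each member of
$\mathcal D(Q)$ is a product of $u$ of these primes, so it exceeds $n/4$ and is
at most $(n/4)\exp(ux^{-1/3})$. Since $ux^{-1/3}\to0$, we have
$\mathcal D(Q)\subset(n/4,n/2]$. Further,
$$
|\mathcal D(Q)|\le(u+d)^d,\qquad Q\le(2x)^dn,\qquad
e\le(2x)^d\quad\hbox{for }Q/e\in\mathcal D(Q),
$$
and $\mathcal D(Q)$ is $(u+d)(Q+1)$-complete by Lemma \ref{lem:cut}. So this
set has all of the properties required of $\mathcal K_J$, if $A$ is large
enough.

To construct the other sets, list the primes in increasing order and divide the
list into consecutive groups of $d+1$. Let $\mathcal L$ be the set of the least
members of the groups, and for $p\in\mathcal L$ let $\mathcal P(p)$ be the
group containing $p$. The number of members of $\mathcal L$ up to $z$ is
$\pi(z)/(d+1)+O(1)$.

Let $\rho=1+1/(4d)$ and $\delta=(\log\rho)/(2d+2)$. Let $y_1$ be a large
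constant, and define $y_{j+1}=y_j^\rho$. By \eqref{ingham} and the prime number
theorem, we may fix $y_1$ so that
\begin{equation}\label{close}
\mathcal P(p)\subset[p,\,p+p^{2/3}]\quad(p\in\mathcal L,\ p>y_1),\qquad
\prod_{j\ge1}\big(1+y_j^{-1/3}\big)\le\frac32,
\end{equation}
and
\begin{equation}\label{recip}
\sum_{\substack{p\in\mathcal L\\ y_j<p\le y_{j+1}}}\frac1p\ge\delta
\qquad(j\ge1).
\end{equation}
Put $Y_0=1$ and $Y_j=y_1\cdots y_j$. Summing a geometric series gives
\begin{equation}\label{Yj}
Y_j=(y_{j+1}/y_1)^{4d}\qquad(j\ge0).
\end{equation}
Let $t$ be the least integer with $Y_t^{1+1/d}\ge n$. Then $t\ll\log\log n$ and
$$
Y_t=y_1Y_{t-1}^\rho\ll n^{\rho d/(d+1)}.
$$
Since
$$
\rho(2\rho-1)=1+\frac3{4d}+\frac1{8d^2}<\frac{d+1}d,
$$
it follows from \eqref{Yj} that
\begin{equation}\label{room}
y_{t+1}Y_t^\rho=y_1Y_t^{2\rho-1}=o(n).
\end{equation}

Consider all sequences $p_1,\dots,p_{t+1}$ of members of $\mathcal L$ with
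\begin{equation}\label{seq}
y_j<p_j\le y_{j+1}\quad(1\le j\le t),\qquad
\frac n{4g}<p_{t+1}\le\frac n{3g},
\end{equation}
where $g=p_1\cdots p_t$. We have $Y_t<g\le Y_t^\rho$, so that
$n/(4g)>y_{t+1}$ by \eqref{room}. In particular, each such sequence is strictly
increasing. By the prime number theorem and \eqref{recip}, the number of
sequences is
$$
\gg\sum_{p_1,\dots,p_t}\frac n{p_1\cdots p_t\log n}\ge\frac{\delta^tn}{\log n}
\ge\frac n{(\log n)^{O(1)}}.
$$
To each sequence we attach the product set
$$
\mathcal K=\mathcal P(p_1)\mathcal P(p_2)\cdots\mathcal P(p_{t+1}).
$$
It has $(d+1)^{t+1}\le(\log n)^{O(1)}$ members, and by \eqref{close} and
\eqref{seq} they lie in $(n/4,n/2]$. The prime factors of any one member
determine the groups $\mathcal P(p_j)$, and hence the sequence. So different
sequences give disjoint sets. These sets are also disjoint from
$\mathcal D(Q)$, since each of their members has a prime factor greater than
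$y_{t+1}\ge Y_t^{1/(4d)}\ge n^{1/(4d+4)}$.

It remains to show that $\mathcal K$ is $Hn$-complete. We claim that
\begin{equation}\label{chain}
p_j^d\le y_1^{4d}\,p_1\cdots p_{j-1}\qquad(1\le j\le t+1).
\end{equation}
For $j\le t$ this follows from \eqref{Yj}, since
$p_j^d\le y_j^{\rho d}\le y_j^{4d}=y_1^{4d}Y_{j-1}$. For $j=t+1$ it holds
because $p_{t+1}<n/Y_t\le Y_t^{1/d}<g^{1/d}$. Now let
$$
W_j=2^dy_1^{4d}(4d+4)^j\,p_1\cdots p_j\qquad(0\le j\le t+1).
$$
The set $\{1\}$ is $W_0$-complete. The primes in $\mathcal P(p_j)$ are at most
$2p_j$, and $(2p_j)^d\le W_{j-1}$ by \eqref{chain}. So Lemma \ref{lem:extend},
with $y=2p_j$, shows by induction that
$\mathcal P(p_1)\cdots\mathcal P(p_j)$ is $W_j$-complete. Finally,
$$
W_{t+1}\ll(4d+4)^{t+1}n\le n(\log n)^{O(1)}.
$$
The proposition follows on taking $A$ sufficiently large.
\end{proof}

\begin{remark}\label{rem:sharp}
Kenyon \cite{K} showed that if $X<X'$ are coprime integers, then any tiling of
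an $X\times X'$ rectangle by squares uses at least $\log X/\log2$ of them. Let
$X=\lceil\frac12n\sqrt{\log n}\,\rceil$ and $m=X(X+1)$. Then $m$ copies of each
of the squares of side $1,\dots,n$ have the same area as $\sum_{k\le n}k^2$
rectangles of size $X\times(X+1)$. The average number of squares available for
each rectangle is $(\frac34+o(1))\log n$, which is too small. Thus, when $d=2$,
neither Theorem \ref{thm1} nor Corollary \ref{cor3} holds with the bound on the
sides replaced by $\frac12n\sqrt{\log n}$.
\end{remark}

\section{Proof of Theorem \ref{thm2}}

By a {\it triangle of size $k$} we mean a translate of $kT$ or of $-kT$. These
are all congruent, and they are the only tiles that we use. After an affine
map, we may therefore assume that $T$ has vertices $(0,0)$, $(1,0)$, $(0,1)$.
Two triangles of size $k$ then form a square of side $k$, and $v^2$ triangles
of size $k$ form a triangle of size $vk$, of either orientation.

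Let $N=n(n+1)/2$, let $h$ be an even integer with $h\sim n^{1/10}$, and let
$j=\lfloor n/(2h)\rfloor$. Call a box in the plane {\it wide} if both of its
sides are at least $hn/4$. We shall place some of the tiles in $NT$ in such a
way that the uncovered part is a union of non-overlapping wide boxes, and an
even number of tiles of each size is left over.

We first deal with the odd sizes up to $2hj$, two at a time. For each odd
$k<hj$, let
$$
s=k+hj,\qquad s'=s-j,\qquad b=(h-1)s,\qquad c=hs'.
$$
Then $s$ is odd, both $s$ and $s'$ lie in $[n/3,n]$, and $c=b+k$. Let $G=2hn$.
The square $[c-G,c]\times[-b,G-b]$ is tiled by the three triangles with
vertices
\begin{gather*}
(0,0),\ (k,0),\ (0,k);\\
(k,-b),\ (c,-b),\ (k,0);\\
(c,k),\ (0,k),\ (c,-b),
\end{gather*}
together with the three wide boxes
$$
[c-G,0]\times[0,G-b],\qquad[c-G,k]\times[-b,0],\qquad[0,c]\times[k,G-b].
$$
The triangles have sizes $k$, $b$ and $c$. We make them from one tile of size
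$k$, $(h-1)^2$ tiles of size $s$, and $h^2$ tiles of size $s'$. Denote this
partly covered square of side $G$ by $S_k$. Taken together, the squares $S_k$
use an odd number of tiles of each odd size up to $2hj$, and an even number of
tiles of every other size.

Next we prepare the triangles that will lie along the hypotenuse of $NT$. Let
$\mathcal O$ be the set of odd integers in $(2hj,n]$, so that
$|\mathcal O|\le h$. There is an even number of odd integers in $[1,2hj]$, and
so $N\equiv|\mathcal O|\pmod2$. Thus,
$$
N-\sum_{s\in\mathcal O}(h-1)s=2X
$$
for an integer $X\sim n^2/4$. Choose $s_0\in(n-h,n]$ with
$s_0\equiv X\pmod h$, and write $X=(h+1)s_0+hY$, where $Y\sim n^2/(4h)$.
Subtract $n,n-1,n-2,\dots$ in turn from $Y$ until the remainder lies in
$[n,2n)$, which takes $O(n/h)$ steps. Then split the remainder into two
integers that differ by at most $1$. This gives $Y=s_1+\dots+s_l$, where each
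$s_i$ lies in $[n/3,n]$ and no value occurs more than three times. We have
\begin{equation}\label{hyp}
N=\sum_{s\in\mathcal O}(h-1)s+(2h+2)s_0+\sum_{i=1}^l2hs_i.
\end{equation}
For each term $vs$ on the right of \eqref{hyp}, where $v$ is $h-1$, $2h+2$ or
$2h$, we make a triangle of size $vs$ from $v^2$ tiles of size $s$. These
triangles have sizes in $[hn/4,3hn]$. They use an odd number of tiles of each
size in $\mathcal O$, and an even number of tiles of every other size.

A triangle of size $a+a'$ can be cut into triangles of sizes $a$ and $a'$ and
an $a\times a'$ box. Divide the terms of \eqref{hyp} into two groups, each with
sum at least $N/3$, and cut $NT$ accordingly. Continue to divide the groups
until each consists of a single term. In this way $NT$ is cut into the
triangles that we have just made and a number of wide boxes, the first of which
has both sides at least $N/3$.

In a corner of this first box, mark out a square array of
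$\lceil\sqrt n\,\rceil^2$ square cells of side $G$. The array has side
$O(n^{8/5})$, so the rest of the box can be cut into two wide boxes. There are
fewer than $n$ squares $S_k$, and we put them in different cells. The cells
that are not used are themselves wide boxes.

The uncovered part of $NT$ is now a union of non-overlapping wide boxes. We
have used at most one tile of each size less than $n/3$, and
$O(h^2)=O(n^{1/5})$ tiles of each other size. For every $k\le n$, the number of
tiles of size $k$ that have been used has the same parity as $k$. So the number
remaining is $2m_k$, where $m_k$ is an integer with $0\le m_k\le n$, and
$m_k\ge n/9$ when $k>n/4$. We pair these tiles off into $m_k$ squares of side
$k$. Their total area is equal to that of the wide boxes, and
$hn/4\ge n(\log n)^C$ for large $n$. Theorem \ref{thm1}, with $d=2$ and $M=n$,
shows that the squares tile these boxes, and Theorem \ref{thm2} follows.

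\end{document}
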